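\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title[Derived subgroups and skew morphisms]{Derived subgroups and coset-preserving skew morphisms of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachrat\'y, and independently Hu, Kov\'acs and Kwon, proved that every skew morphism of $\ZZ_n$ is coset-preserving precisely when $n=2^em$ with $e\le 4$ and $m$ odd and square-free. Both proofs are inductive, and both take the cases $n=2,4,8,16$ from a computer census. We give a short direct proof, in which the derived subgroup of the skew product group is regarded as a finite commutative ring. The argument needs no computer and no earlier theorem on skew morphisms. Its only group-theoretical tool is It\^o's theorem on products of abelian groups, whose brief proof is included.\\[0.4em]
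\textit{Math.\ Subj.\ Class.\ (2020)\,: 20B25, 20D40, 05E18}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\varphi$ be a permutation of the additive group $\ZZ_n$ with $\varphi(0)=0$. It is called a \emph{skew morphism} if there is an integer-valued function $\pi$ on $\ZZ_n$ such that
\[
\varphi(a+z)=\varphi(a)+\varphi^{\pi(a)}(z)\quad\text{for all } a,z\in\ZZ_n .
\]
The values of this \emph{power function} $\pi$ are determined modulo the order of $\varphi$, and we always read them modulo that order. If $\pi(\varphi(a))=\pi(a)$ for every $a\in\ZZ_n$, then $\varphi$ is said to be \emph{coset-preserving}, or \emph{smooth}.

The notion, which makes sense for any group, comes from the work of Jajcay and \v{S}ir\'a\v{n} on regular Cayley maps~\cite{JajcaySiran}. Even for cyclic groups, new families of skew morphisms are still being classified; see~\cite{Hu} for a recent account. The coset-preserving ones, however, were all determined by Bachrat\'y and Jajcay~\cite{BachratyJajcay}. Their list therefore contains every skew morphism of $\ZZ_n$ whenever $\ZZ_n$ has only coset-preserving skew morphisms. Bachrat\'y~\cite{Bachraty}, and independently Hu, Kov\'acs and Kwon~\cite{HuKovacsKwon}, showed that this happens exactly when $n$ is divisible neither by $32$ nor by the square of an odd prime.

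The proof in~\cite{Bachraty} studies a minimal counterexample by means of quotients of skew morphisms and several theorems on their orders and kernels. For the opposite implication it appeals to the classification of regular Cayley maps for cyclic groups~\cite{ConderTucker}. The proof in~\cite{HuKovacsKwon} is an induction on $n$. It uses the supersolvability of a product of two cyclic groups, the Fitting subgroup, theorems of Hall, Maschke and Galois, and the fact that skew morphisms have non-trivial kernels. In both papers (we refer to the arXiv versions) the orders $2$, $4$, $8$ and $16$ are settled by a computer census, so neither argument explains why $16$ is allowed.

Here we prove the same theorem without induction on $n$ and without a census. In Section~\ref{sec:prel} we recall the group $G$ generated by $\varphi$ and the translations of $\ZZ_n$. In Section~\ref{sec:ring} we identify its derived subgroup $G'$ with a commutative ring containing two units $x$ and $y$, and show that $\varphi$ is coset-preserving if $(x-1)(y-1)=0$. In Section~\ref{sec:main} we show, by comparing the sizes of a few ideals in one local factor of the ring, that this equation can fail only if $32$ or the square of an odd prime divides $n$.

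Some ingredients are borrowed. Treating the derived subgroup of a two-generator metabelian group as a cyclic module is a standard device. Derived subgroups of products of an abelian and a cyclic group were investigated by Conder and Isaacs~\cite{ConderIsaacs}, although we do not use their results. The examples in Section~\ref{subsec:examples} belong to a family found by Hu, Kwon and Zhang~\cite{HuKwonZhang}, and were used for the same purpose, for prime powers $n$, in~\cite{HuKovacsKwon}; we only verify them directly for all relevant $n$ at once. Our contribution is the argument of Sections~\ref{sec:ring} and~\ref{subsec:only}.

\section{Preliminaries}\label{sec:prel}

All groups are finite, and permutations are composed from right to left. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, so that
\begin{equation}\label{eq:comm}
[fg,h]=[f,h]^g\,[g,h]\quad\text{and}\quad [h,fg]=[h,g]\,[h,f]^g .
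\end{equation}
In particular,
\begin{equation}\label{eq:cancel}
[fg,h]=[g,h]\quad\text{and}\quad [h,fg]=[h,g]\quad\text{whenever $f$ commutes with $h$.}
\end{equation}

We need two classical facts, and recall their proofs for the reader's convenience.

\begin{theorem}[\cite{Ito}]\label{thm:Ito}
If a group $G$ is the product of abelian subgroups $B$ and $C$, then $G'$ is abelian.
\end{theorem}
\begin{proof}
Let $b,b_1\in B$ and $c,c_1\in C$. As $G=BC=CB$, we may write $c^{b_1}=b_2c_2$ and $b^{c_1}=c_3b_3$ with $b_2,b_3\in B$ and $c_2,c_3\in C$. By~\eqref{eq:cancel},
\[
[b,c]^{b_1c_1}=[b,c_2]^{c_1}=[b_3,c_2]=[b_3,c]^{b_1}=[b,c]^{c_1b_1}.
\]
So $[b,c]$ commutes with $[b_1^{-1},c_1^{-1}]$, and hence $G'=[B,C]$ is abelian.
\end{proof}

Given a skew morphism $\varphi$ of $\ZZ_n$ with power function $\pi$, let $b$ be the translation $z\mapsto z+1$, let $c=\varphi$, and put $B=\langle b\rangle$ and $C=\langle c\rangle$. The definition of a skew morphism then reads
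\begin{equation}\label{eq:skew}
cb^i=b^{\varphi(i)}c^{\pi(i)}\quad\text{for all } i\in\ZZ_n .
\end{equation}
The permutation group $G=\langle b,c\rangle$ is the \emph{skew product group} of $\varphi$; see~\cite{ConderJajcayTucker}.

\begin{lemma}\label{lem:product}
We have $G=BC=CB$ and $B\cap C=1$. The subgroup $C$ contains no non-trivial normal subgroup of $G$, and the centraliser of $b$ in $G$ is $B$.
\end{lemma}
\begin{proof}
By~\eqref{eq:skew} the set $BC$ is closed under left multiplication by $b$ and $c$, so it is all of $G$. Since $B$ is regular and $C$ fixes $0$, we have $B\cap C=1$, and a normal subgroup of $G$ inside $C$ fixes every point. Finally, if $g$ commutes with $b$, then $g(z)=z+g(0)$ for all $z$, so $g\in B$.
\end{proof}

We shall also use the fact that a finite commutative ring with identity is a direct product of local rings, each of which has prime power order and a nilpotent maximal ideal; see~\cite[Chapter 8]{AtiyahMacdonald}.

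\section{The derived subgroup as a ring}\label{sec:ring}

We keep the notation of Section~\ref{sec:prel}. By Theorem~\ref{thm:Ito} the group $G'$ is abelian, so $G$ acts on it by conjugation through the abelian group $G/G'$. Hence $b$ and $c$ induce commuting automorphisms $x$ and $y$ of $G'$. Let $R$ be the ring of endomorphisms of $G'$ generated by $x$ and $y$, written as exponents. It is a finite commutative ring in which $x$ and $y$ are units. (If $G'=1$, it is the zero ring.) Put
\[
u=[b,c],\qquad s=x-1,\qquad t=y-1,\qquad \sigma_i=1+x+\dots+x^{i-1}\quad(i\ge 0),
\]
where $\sigma_0=0$.

Since $G'$ is the normal closure of $u$, each of its elements has the form $u^r$ with $r\in R$. If $u^r=1$, then $r$ kills all these elements because $R$ is commutative, and so $r=0$. Thus \emph{$r\mapsto u^r$ is an isomorphism from the additive group of $R$ onto $G'$}. It takes ideals of $R$ to normal subgroups of $G$. From the definitions and~\eqref{eq:comm} we get, for $r\in R$ and $i,j\ge0$,
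\begin{equation}\label{eq:dict}
[u^r,b]=u^{rs},\quad [u^r,c]=u^{rt},\quad [b^i,c]=u^{\sigma_i},\quad [b,c^j]=u^{1+y+\dots+y^{j-1}}.
\end{equation}

Next let $d=|G:G'C|$. The subgroup $G'C$ is normal in $G$, and the quotient is generated by the image of $b$. So $b^i\in G'C$ if and only if $d$ divides $i$. Also $|G'C:C|=n/d$.

\begin{lemma}\label{lem:ring}
The ring $R$ has the following properties.
\begin{enumerate}[label={\rm (\alph*)}]
\item $tR=\{\sigma_0,\sigma_d,\sigma_{2d},\dots\}$.
\item Each of $x$ and $y$ is an integer polynomial in the other.
\item Let $V$ be an ideal of $R$, and let $V_0$ be its additive subgroup $\{r\in V\mid u^r\in C\}$. Then $tV_0=0$, no non-zero ideal of $R$ lies in $V_0$, and $|V:V_0|$ divides $n/d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every element $u^r$ of $G'$ can be written as $c^jb^i$ with $i,j\geq 0$, and the exponents $i$ that occur in this way are exactly the multiples of $d$. By~\eqref{eq:cancel} and~\eqref{eq:dict},
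\[
u^{rt}=[c^jb^i,c]=[b^i,c]=u^{\sigma_i},
\]
which proves (a).

In particular $t=\sigma_i$ for some $i$, so $y$ is a polynomial in $x$. Writing $u=b^kc^\ell$ with $k,\ell\geq0$, we similarly find $u^{-s}=[b,u]=[b,c^\ell]=u^{1+y+\dots+y^{\ell-1}}$. So $x$ is a polynomial in $y$, and (b) holds.

If $r\in V_0$, then $u^{rt}=[u^r,c]=1$, so $rt=0$. An ideal inside $V_0$ gives a normal subgroup of $G$ inside $C$, and is zero by Lemma~\ref{lem:product}. Finally, if $N$ is the normal subgroup corresponding to $V$, then $|V:V_0|=|N:N\cap C|=|NC:C|$, which divides $|G'C:C|=n/d$.
\end{proof}

The next lemma links the ring to the power function.

\begin{lemma}\label{lem:criterion}
If $st=0$, then $\varphi$ is coset-preserving.
\end{lemma}
\begin{proof}
Let $D=B\cap G'C=\langle b^d\rangle$. As $\sigma_d\in tR$, we have $s\sigma_d=0$, so $[b^d,c]=u^{\sigma_d}$ commutes with $b$. By Lemma~\ref{lem:product} it lies in $B$. Hence $c^{-1}b^dc\in B\cap G'C$, and $c$ normalises $D$.

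Now let $i\in\ZZ_n$. Reading~\eqref{eq:skew} modulo $G'C$, we see that $b^{\varphi(i)}=hb^i$ for some $h\in D$. Therefore
\[
cb^{\varphi(i)}=(chc^{-1})\,cb^i\in Bc^{\pi(i)} .
\]
By~\eqref{eq:skew} the same element lies in $Bc^{\pi(\varphi(i))}$. Since $B\cap C=1$, it follows that $\pi(\varphi(i))=\pi(i)$.
\end{proof}

\section{Cyclic groups with only coset-preserving skew morphisms}\label{sec:main}

We can now prove the theorem of Bachrat\'y and of Hu, Kov\'acs and Kwon.

\begin{theorem}[\cite{Bachraty,HuKovacsKwon}]\label{thm:main}
The group $\ZZ_n$ has only coset-preserving skew morphisms if and only if $n=2^em$, where $0\le e\le 4$ and $m$ is odd and square-free.
\end{theorem}

An integer $n$ fails to have this form exactly when it is divisible by $32$ or by the square of an odd prime. In Section~\ref{subsec:examples} we exhibit a skew morphism that is not coset-preserving for each such $n$, and in Section~\ref{subsec:only} we show that there are none for any other $n$.

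\subsection{Skew morphisms that are not coset-preserving}\label{subsec:examples}

The following construction is taken from~\cite{HuKwonZhang,HuKovacsKwon}, up to a sign.

\begin{proposition}\label{prop:examples}
If $n$ is divisible by $32$ or by $p^2$ for an odd prime $p$, then some skew morphism of $\ZZ_n$ is not coset-preserving.
\end{proposition}
\begin{proof}
Let $k=4$ in the first case and $k=p$ in the second, and put $q=n/k$. Then $k$ divides both $q$ and $\binom q2$. Hence $q^2\equiv0\pmod n$, and the identity
\begin{equation}\label{eq:binom}
\binom{a+z}2=\binom a2+\binom z2+az ,
\end{equation}
with $a=q$, shows that $q\binom z2$ modulo $n$ depends only on $z$ modulo $q$. So we may define $\varphi\colon\ZZ_n\to\ZZ_n$ by
\[
\varphi(z)=-z+q\binom z2 .
\]
Clearly $\varphi(0)=0$. Since $\varphi(z)\equiv-z\pmod q$ and $\binom{-z}2=\binom z2+z$, we have
\[
\varphi^2(z)=-\varphi(z)+q\binom{-z}2=(1+q)z .
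\]
Thus $\varphi$ is a permutation, and $\varphi^{2j}(z)=(1+jq)z$ for every integer $j$. By~\eqref{eq:binom},
\[
\varphi(a+z)-\varphi(a)=\varphi(z)+aqz=(1-aq)\varphi(z)=\varphi^{1-2a}(z),
\]
so $\varphi$ is a skew morphism with $\pi(a)=1-2a$. Now $\pi(1)=-1$, whereas $\pi(\varphi(1))=\pi(-1)=3$. These values differ modulo the order of $\varphi$, because $k>2$ gives $\varphi^4(1)=1+2q\ne1$.
\end{proof}

\subsection{Orders that force coset preservation}\label{subsec:only}

It remains to prove the converse of Proposition~\ref{prop:examples}.

\begin{proposition}\label{prop:only}
If some skew morphism $\varphi$ of $\ZZ_n$ is not coset-preserving, then $n$ is divisible by $32$ or by the square of an odd prime.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{sec:ring}. By Lemma~\ref{lem:criterion} we have $st\ne0$, so $st$ has a non-zero component in some local factor $V$ of $R$. From now on $x$, $y$, $s$, $t$ and $\sigma_i$ denote the components of these elements in $V$. Parts (a) and (b) of Lemma~\ref{lem:ring} then hold with $V$ in place of $R$. Part (c) also applies, since $V$ and its ideals are ideals of $R$.

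Let $J$ be the maximal ideal of $V$, let $p$ be the prime dividing $|V|$, and put
\[
W=\{r\in V\mid rt=0\}.
\]
This is a proper ideal of $V$ containing $V_0$.

\medskip\noindent
\textbf{Step 1}: \emph{At least one of $s$ and $t$ lies in $J$.}

Otherwise both are units. Then $-s^{-1}\in V=tV$, so $-s^{-1}=\sigma_i$ for some $i$ by Lemma~\ref{lem:ring}(a). This gives $x^i=1+s\sigma_i=0$, although $x$ is a unit.

\medskip\noindent
\textbf{Step 2}: \emph{$p^2$ divides $n$.}

If $t\in J$, then $t$ is nilpotent, so the ideal $W$ is non-zero. By Lemma~\ref{lem:ring}(c) it is not equal to $V_0$, and thus $V_0<W<V$. If $t\notin J$, then $V_0=W=0$, while $0\neq s\in J$ by Step~1, and thus $V_0<J<V$. In both cases $p^2$ divides $|V:V_0|$, which divides $n/d$.

\medskip
If $p$ is odd we are done, so assume that $p=2$.

\medskip\noindent
\textbf{Step 3}: \emph{Both $s$ and $t$ lie in $J$, and $d$ is even.}

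By Step~1, one of $x$ and $y$ equals $1$ in the field $V/J$. By Lemma~\ref{lem:ring}(b) the other lies in the prime field $\{0,1\}$, and being a unit it also equals $1$. So $s,t\in J$. It follows that $d\equiv\sigma_d\equiv0\pmod J$, because $\sigma_d\in tV$. Hence $d$ is even.

\medskip\noindent
\textbf{Step 4}: \emph{$|V:V_0|\ge16$.}

Suppose that $|V:V_0|\le8$. As $J$ is nilpotent and $0\ne st\in tJ$, we have $tV>tJ>tJ^2$, and so $|V:W|=|tV|\ge4$. Since $t\in J$, we also have $W>V_0$, as in Step~2. This leaves only the possibility
\[
|tV|=4,\qquad tJ^2=0,\qquad |W:V_0|=2 .
\]
The last equality puts the ideal $2W$ inside $V_0$, so $2W=0$ by Lemma~\ref{lem:ring}(c). We obtain a contradiction by showing that $\sigma_d$ is an element of $W$ of additive order $4$.

Since $x^2-1=s(s+2)\in J^2$ and $d$ is even, multiplication by $x^d$ fixes every element of $tV$. Hence
\[
\sigma_{jd}=\sigma_d\,(1+x^d+\dots+x^{(j-1)d})=j\sigma_d\quad\text{for all } j\ge0 .
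\]
By Lemma~\ref{lem:ring}(a), the additive group $tV$ is therefore generated by $\sigma_d$, which must have order $4$. Multiplication by $x$ is an automorphism of this cyclic group, and is not the identity because $st\ne0$. So $xt=-t$, and as $d$ is even,
\[
\sigma_d\,t=t-t+\dots+t-t=0 .
\]
Thus $\sigma_d\in W$, which is the desired contradiction.

\medskip
By Step~4 and Lemma~\ref{lem:ring}(c), $16$ divides $n/d$. Since $d$ is even, $32$ divides $n$.
\end{proof}

Together, Propositions~\ref{prop:examples} and~\ref{prop:only} prove Theorem~\ref{thm:main}.

\end{document}
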